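\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\add}{add}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ext}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\title[Tilting-cotilting classes of gentle algebras]%
{The tilting-cotilting equivalence classes of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derived equivalent gentle algebras need not be tilting-cotilting equivalent. We classify all gentle algebras up to tilting-cotilting equivalence.
\end{abstract}

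\maketitle

All algebras in this paper are basic, connected and finite dimensional over an algebraically closed field, and tilting modules have projective dimension at most one. Tilting-cotilting equivalence is the equivalence relation generated by passing from an algebra to the endomorphism algebra of a tilting module. It implies derived equivalence.

Gentle algebras are closed under derived equivalence~\cite{SZ}. Their derived classification is known~\cite{APS, LP, O}, and is given by a refinement of the invariant $f_\Lambda$ of Avella-Alaminos and Geiss~\cite{AAG}. It does not tell which derived equivalent algebras can be joined by tilting modules.

Bobi\'nski and Buan~\cite{BB} answered this question for the algebras derived equivalent to gentle cluster tilted algebras. They proved that two of them with the same invariant $f_\Lambda$ are joined by Brenner--Butler tilts. Derived equivalence is also known to imply tilting-cotilting equivalence in types $\mathbb{A}$ and $\tilde{\mathbb{A}}$~\cite{AH, AS}, for $m$-cluster tilted algebras of type $\mathbb{A}$~\cite{BG}, and for gentle algebras with at most two cycles~\cite{BM, Bo}. Recently Ni~\cite{Ni} showed that the implication fails in general. His examples have two maximal paths, which pass through all vertices in the same order.

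Our aim is to answer the question for all gentle algebras. There turn out to be exactly three obstructions. The first concerns algebras with two maximal paths. The second is an explicit list of exceptional algebras, which contains Ni's examples. The third is a cyclic order which exists only in genus one. None of them occurs in genus zero, or when there is a $3$-cycle with full relations, and then $f_\Lambda$ determines the tilting-cotilting class. The algebras of~\cite{BB} have genus zero.

Our moves are versions of the Kauer moves~\cite{Ka} and of their generalization by Soto~\cite{So}. Removing cycles with full relations and classifying what remains is the strategy of~\cite{BB}. Merging faces and inserting handles imitates the classification of the components of strata of differentials by Kontsevich and Zorich~\cite{KZ}. For the graphs which we call closed, the answer parallels the results of Boissy~\cite{Boi} and of Chen and Gendron~\cite{CG}, although we do not use them. To control arbitrary tilting modules we rely on a theorem of Asai~\cite{As}.

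In Section~\ref{s_gentle} we describe gentle algebras by graphs and words, and in Section~\ref{s_main} we state the main results. Section~\ref{s_moves} translates tilting into moves, and Section~\ref{s_red} collects the reduction procedures. Sections~\ref{s_word}--\ref{s_base} treat the graphs at which our induction starts, while Section~\ref{s_leaves} prepares the inductive step. The proofs are completed in the last two sections.

\section{Gentle algebras} \label{s_gentle}

By a \emph{graph} we mean a finite connected graph with at least one edge, together with a linear order of the half-edges at each vertex. We call the vertices \emph{nodes} and write them as lists $[h_1, \ldots, h_d]$. The other half of the edge containing $h$ is $\bar h$, and we usually name a half-edge after its edge. A \emph{corner} is a pair of consecutive half-edges, and a \emph{leaf} is a node of degree one.

The algebra of a graph has a vertex for each edge and an arrow for each corner. Its non-zero paths are those running along a node. This gives a bijection between graphs and gentle algebras~\cite{Sc, OPS}, under which the nodes are the maximal paths. Reversing all orders gives the opposite algebra; this is what we mean by duality.

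A graph is in particular a ribbon graph, so it has a genus $g$ and faces. The position between the last and the first half-edge of a node is its \emph{cilium}, and the face of a node is the face containing its cilium. A face with $p$ cilia and $q$ corners has \emph{type} $(p, q)$, \emph{perimeter} $p + q$ and \emph{order} $q - p - 2$. The number of faces of type $(p, q)$ is $f_\Lambda (p, q)$, and the orders add up to $4 g - 4$. Faces of types $(0, 1)$, $(0, 2)$ and $(0, 3)$ are \emph{monogons}, \emph{bigons} and \emph{triangles}.

A face is \emph{open} if $p \geq 1$ and $q \geq 2$, and a graph is \emph{closed} if it has no open faces. A \emph{bouquet} is a graph with one node, and a \emph{dipole} is a graph with two nodes and no loops. Bouquets and dipoles are called \emph{small}.

Reading the edges along the faces and cutting at the cilia we obtain \emph{words}, in which a corner $[\ldots, x, y, \ldots]$ gives a factor $x y$. Each edge occurs twice, and the words determine the graph. The linear words, called \emph{lines}, are the maximal antipaths. The cyclic words, called \emph{cycles} and written in parentheses, are the cycles with full relations. The length $|W|$ is the number of letters. A line of length one is \emph{trivial}, and its letter is a \emph{blank}. Thus an edge is a blank if it is first at one end and last at the other. We write $*$ for any blank. Deleting an edge $s$ which occurs in two different words has the effect
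\[
U s V,\ U' s V' \mapsto U V',\ U' V \qquad \text{or} \qquad U s V,\ (s W) \mapsto U W V.
\]

The winding number $\omega$ of a closed walk without backtracking is the number of its passages through a node with the cilium on the left, minus the number of those with the cilium on the right. The boundary of a face has winding number $\pm (q - p)$. If $g = 1$, let $\rho$ be the greatest common divisor of the orders of the faces and of the winding numbers of two simple closed curves meeting once. If the graph is bipartite, then the formula $Q (\gamma) = \omega (\gamma) / 2 + 1$ for simple closed curves defines a quadratic refinement of the intersection form modulo $2$. If in addition all orders are divisible by $4$, then $Q$ has an Arf invariant.

\begin{theorem}[{\cite[Theorem~7.4]{APS}}] \label{t_APS}
Two gentle algebras are derived equivalent if and only if they have the same invariant $f$ and the following hold.
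\begin{enumerate}
\item If $g = 1$, then they have the same $\rho$.
\item If $g \geq 2$, then both or neither of their graphs are bipartite, and the Arf invariants agree when defined.
\end{enumerate}
\end{theorem}

Adding a leaf or a bigon affects neither $\rho$, nor bipartiteness, nor the Arf invariant.

\section{The main results} \label{s_main}

We \emph{contract} a word $s t$ of length two by deleting it and identifying $s$ with $t$. For a cycle this removes a bigon. For a line it is inverse to a \emph{splitting}, which replaces a node $[h_1, \ldots, h_d]$ by
\[
u' = [h_1, \ldots, h_j] \qquad \text{and} \qquad u'' = [h_j^*, h_{j + 1}, \ldots, h_d],
\]
the other half of the new edge $h_j^*$ being placed just before $\bar h_j$. If the line is a face of type $(1, 1)$, then $u' = u''$, and the contraction leaves a node which is only cyclically ordered. We call such a node \emph{free}.

If $g \geq 1$, let $X^\red$ be obtained from $X$ by contracting all words of length two in the faces which are not open. We call $X$ \emph{exceptional} if $g \geq 1$ and $X^\red$ is of one of the following kinds.
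\begin{itemize}
\item A \emph{necklace} has nodes $[w_i, w_{i + 1}]$, $i \in \mathbb{Z} / r$, where the \emph{families} $w_i$ are disjoint non-empty lists of edges. For $r = 2$ we allow one family to be empty. A family is \emph{fat} if it has at least two edges.
\item A \emph{pendant} has a node $[w]$ with $|w| \geq 3$. The other halves of these edges, in the same order, either form a free node or are inserted in a corner of a necklace whose families are single edges.
\item A \emph{symmetric} graph is a closed graph whose cycles are $(w w)$, or $(w)$ and $(w)$, where $w$ consists of distinct letters and symbols $*$.
\end{itemize}

If $X$ is a dipole, let $X^+$ be the dipole obtained by adding an edge which is first at both nodes.

We call $X$ \emph{flat} if all faces have order $0$, so that $g = 1$, and $\rho > 0$. If a flat graph has $v$ nodes, then a face is \emph{large} if $p > v - \rho$. In Section~\ref{s_flat} we show that if there are at least three large faces, then they contain parallel essential curves on the torus, and so they are cyclically ordered.

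\begin{maintheorem} \label{main_A}
The gentle algebras with graphs $X_1$ and $X_2$ are tilting-cotilting equivalent if and only if the following conditions hold.
\begin{enumerate}
\item They are derived equivalent.
\item If $X_1$ and $X_2$ are dipoles, then the algebras of $X_1^+$ and $X_2^+$ are derived equivalent.
\item If one of the graphs is exceptional, then $X_1^\red$ and $X_2^\red$ are isomorphic or both symmetric.
\item If the graphs are flat and have at least three large faces, then the cyclic sequences of the types of their large faces agree.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary} \label{main_B}
Let $\Lambda$ and $\Lambda'$ be gentle algebras. If $\Lambda$ has genus $0$ or $f_\Lambda (0, 3) > 0$, then the following conditions are equivalent:
\begin{enumerate}
\item $\Lambda$ and $\Lambda'$ are derived equivalent.
\item $\Lambda$ and $\Lambda'$ are tilting-cotilting equivalent.
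\item $f_\Lambda = f_{\Lambda'}$.
\end{enumerate}
\end{maincorollary}

\begin{maincorollary} \label{main_C}
There is no bound on the number of tilting-cotilting classes contained in a derived equivalence class of gentle algebras.
\end{maincorollary}

\section{Moves and tilting modules} \label{s_moves}

Let $S$ be a set of edges. A node is \emph{full} if all its edges lie in $S$. We call $S$ \emph{admissible} if the first edge of every other node lies outside $S$, and the last edge of every full node leads to a node which is not full. A \emph{sector} is a maximal interval of half-edges from $S$ in a node. The \emph{left move} at an admissible set $S$ takes each sector preceded by a half-edge $h$ and puts it just before $\bar h$. Right moves are dual. In a left move each maximal factor of letters from $S$ loses the letter before it and gains one after it, except at the cilia of full nodes. Hence only the lines beginning or ending at full nodes can change length.

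A \emph{flip} is a move at one edge without full nodes. The left flip of $e$ acts on factors by
\[
x e,\ y e \mapsto e y,\ e x,
\]
or by $y e \mapsto e y$ if $(e)$ is a monogon. A \emph{block} is a node $[w]$ such that $w$ is also an interval of another node, and a \emph{slide} is a move at $w$. A block sits at some position in a word of the remaining graph, and a slide carries it past one letter. Blocks with one edge are leaves. Blocks with two edges contract to free nodes of degree one, which we call \emph{free leaves} and do not count as leaves. Right flips and slides are inverse to left ones.

We use the following facts from~\cite{OPS, APS}. The indecomposable summands of a basic silting complex are graded arcs between the nodes, and they form a graph on the same surface. The complex is tilting if and only if at each node all arcs end in the same degree. Its endomorphism algebra is then the algebra of this graph. For a two-term complex the arcs are walks whose edges lie alternately in degrees $0$ and $-1$, and at each passage through a node the earlier half-edge has degree $0$. If both ends of such a walk have degree $0$, then the differential is injective.

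\begin{proposition} \label{p_move}
Every move is a tilting-cotilting equivalence.
\end{proposition}

\begin{proof}
Let $T$ be the silting mutation~\cite{AI} of $\Lambda$ at $S$. It replaces the projective module $P_e$, $e \in S$, by $P_e \to P_x \oplus P_y$, where $x$ and $y$ precede the sectors containing the halves of $e$; a term is omitted at a full node. The arcs of $T$ form the moved graph. They end in degree $-1$ at the full nodes and in degree $0$ elsewhere, so $T$ is tilting.

The summands for the edges outside $S$ and for the last edges of the full nodes are modules, and their arcs meet every node. Let $T_1$ be the Bongartz completion of their sum. Then $T_1 \geq T \geq T_1 [1]$ in the silting order, so $T$ is a two-term tilting complex over $\End (T_1)$. Its projective summands meet every node. Hence all its ends have degree $0$, and it is a tilting module over $\End (T_1)$.
\end{proof}

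\begin{proposition} \label{p_gen}
Tilting-cotilting equivalence of gentle algebras is generated by flips and slides.
\end{proposition}

\begin{proof}
Let $T$ be a basic tilting $\Lambda$-module, $P$ its maximal projective summand, and $S$ the set of edges $e$ with $P_e \notin \add P$. We use induction on $|S|$, the case $|S| \leq 1$ being clear.

By~\cite{J} the two-term silting complexes containing $P$ correspond to those over the quotient of $\Lambda$ by the trace of $P$, so each has an open $g$-vector cone in $\mathbb{R}^S$. This quotient is a product of gentle algebras, and its maximal paths are the sectors. For a list $J$ of half-edges let $\theta (J)$ be the sum of the corresponding coordinates of $\theta \in \mathbb{R}^S$. Let $R$ consist of the $\theta$ with $\theta (I) = 0$ and $\theta (J) \geq 0$ for all sectors $I$ and their initial segments $J$. The union of the cones is dense~\cite{AY}. By~\cite[Theorem~1.1]{As}, each $\theta \notin R$ has a neighbourhood such that all complexes whose cones meet it have a common summand outside $\add P$.

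Let $C \subset \mathbb{R}^S$ be the image of the set of real $g$-vectors over $\Lambda$ which are positive on all non-zero quotients of $D \Lambda$. It is open and convex. The torsion class of a two-term silting complex consists of the modules all of whose non-zero quotients are positive at a given point of its open cone (see~\cite{As}). Thus $C$ contains the cones of the tilting modules and meets no other cones. Two tilting modules with a common summand properly containing $P$ are related by flips and slides: apply the induction hypothesis over the endomorphism algebra of the Bongartz completion of this summand. Consequently, we are done if the cones of $\Lambda$ and $T$ meet the same component of $C \setminus R$.

This holds if the forms $\theta (I)$ are not all proportional, since then $R$ has codimension at least two. Otherwise there is one sector, or there are two, each containing every edge of $S$ once. If $\theta (I) > 0$ somewhere on the cone of $T$, we join the two cones by a segment. If no sector begins a node, then $C = \mathbb{R}^S$ and $R$ lies in half of a hyperplane, so we are done again.

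Assume that $I$ begins a node $u$ and $\theta (I) < 0$ on the cone of $T$. Passages through $u$ contribute non-negatively to $\theta (I)$, so the arcs of $T$ end at $u$ in degree $-1$. Hence $I$ is all of $u$. Either $P = 0$, or the second sector $I'$ is preceded by an edge outside $S$. In the latter case $C$ contains every $\theta$ which is positive on the proper initial segments of $I$. If the lists $I$ and $I'$ differ, then some such $\theta$ vanishes on $I$ and is negative on an initial segment of $I'$, so $C \setminus R$ is connected.

Two cases remain: $P = 0$, or $u$ is a block. Let $T'$ be $\Lambda [1]$ or the complex of the slide, respectively. Then $T \geq T' \geq T [1]$, and $T$ and $T'$ end in the same degree at every node. So $T'$ is a tilting module over $\End (T)$, with at most $|S|$ non-projective summands and all ends in degree $0$. This situation has already been treated.
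\end{proof}

Moves preserve the surface. From now on faces are labelled, and $X \sim X'$ means that $X$ and $X'$ are related by moves respecting the labels.

\begin{corollary} \label{c_nec}
Conditions~\textup{(1)--(3)} of Theorem~\ref{main_A} are necessary.
\end{corollary}

\begin{proof}
A dipole $X$ admits no slides, and a flip of $X$ is a flip of $X^+$. This gives~(2).

Let $X$ be exceptional. The flip of a letter of a contracted word does not change $X^\red$, and neither does the slide of a leaf in a face which is not open. Any other flip or slide is a flip or slide of $X^\red$. In a necklace or a pendant a flip merely interchanges two consecutive edges of a family or of $w$. The only slide is that of the node $[w]$ of a pendant, and it gives an isomorphic graph. In a symmetric graph there are no slides, and a flip performs the same transposition in both copies of $w$.
\end{proof}

In the absence of monogons, flips and slides of leaves are the Brenner--Butler reflections of~\cite{BB}. Longer blocks cannot be avoided in general. For example, the graph $[a, b]$, $[a, b, c, d]$, $[c, d]$ is bipartite and has two nodes in faces of type $(1, 1)$. Reflections preserve their colours, while the slide of $[c, d]$ changes one of them.

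\section{Reduction procedures} \label{s_red}

\begin{lemma} \label{l_split}
All splittings of a node $u$ are related by flips. This remains true if we add an edge which is first at $u''$ and ends at a fixed position outside $u$.
\end{lemma}

\begin{proof}
The left flip of $h_j$ turns the splitting at $h_j$ into the splitting at $h_{j - 1}$. It does not involve the added edge.
\end{proof}

The same flips move the line of a face of type $(1, 1)$ around its free node. We can put this line at an edge outside $S$, unless the node is full. Hence we may perform moves on graphs with free nodes, with no condition on a first edge at these nodes.

We write $X^F$ for a graph obtained from $X$ by attaching a leaf inside the face $F$, and call $X$ its \emph{remainder}.

\begin{lemma} \label{l_leaf}
The class of $X^F$ depends only on $F$ and on the class of $X$. The class of a graph obtained by adding a bigon depends only on the class of $X$.
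\end{lemma}

\begin{proof}
A leaf slides along its word. The splittings of a node with $j = 1$ and $j = d$ attach a leaf in the lines beginning and ending at this node. So the leaf can be put anywhere in $F$. Given a flip or slide at $S$, attach the leaf by an edge $e$ to a node which is not full, not in the first place, and use the move at $S \cup \{ e \}$. Flips of its edges carry a bigon to any edge of $X$, in particular to one outside $S$.
\end{proof}

\begin{lemma} \label{l_lift}
Let an edge $s$ separate two faces of $X$, and let a move of $X - s$ be given. Assume that no full node has its cilium in the merged face, or that the move is the slide of a leaf and $s$ is neither a blank nor the edge of a monogon. Then $X \sim X'$, where $X' - s$ is the moved graph. The moves used have no new full nodes.
\end{lemma}

\begin{proof}
Consider a left move at $S$. If $s$ is a blank, the same move applies to $X$. Otherwise, after a right flip of $s$ if necessary, $s$ is nowhere first. The assumptions ensure that $S \cup \{ s \}$ is then admissible.
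\end{proof}

\begin{lemma} \label{l_two}
Let $[x, y]$ be a node without loops, whose face is not of type $(1, 1)$, and at which a non-trivial line begins or ends. Then a flip of $x$ or $y$ makes it a leaf.
\end{lemma}

\begin{proof}
Up to duality $y$ is not a blank, and we flip it to the left.
\end{proof}

Let $M$ be a non-trivial line or a longest cycle. If another cycle $C$ shares a letter $s$ with $M$, then deleting $s$ merges $C$ into $M$. We recover the graph from a \emph{window}, namely the factor $C - s$ of the merged word. Flips of $s$ move the window to any position.

\begin{lemma} \label{l_core}
After flips, any set of cycles other than $M$ can be merged into $M$, provided that the merged word is non-empty. The class of $X$ is determined by the lengths of these cycles and by the merged graph, taken up to flips and slides of free leaves whose cilia lie outside the merged face.
\end{lemma}

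\begin{proof}
Take the cycles in any order with the monogons last. Join the current cycle $C$ to $M$ by a shortest chain of words in which neighbours share a letter. Regard $C$ as a window in the next word, and let $t$ be shared by this word and the following one. If $|C| \geq 2$, move the window over $t$. If $|C| = 1$, move it next to $t$ on a suitable side and flip $t$ across it. The chain becomes shorter, which proves the first claim.

The same argument, applied only to the deleted edges, changes the order of merging without changing the merged graph. The second claim now follows by induction from Lemma~\ref{l_lift}, since the position of a window is irrelevant.
\end{proof}

A graph obtained by merging all other cycles into $M$ is a \emph{core} of $X$.

\section{Graphs with one long word} \label{s_word}

In this section the faces of type $(1, 1)$ are contracted, and all words but one, $W$, are trivial lines. We use only flips and slides of free leaves. A letter occurring twice in $W$ is a \emph{chord}. Its \emph{span} is the number of letters between its occurrences; in a cycle it has two spans.

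A \emph{pair} is a factor $A = a b$ which occurs twice. Flips of $a$ and $b$ shift both copies of $A$ past one letter and change nothing else. Let $W [m]$ be obtained by replacing a factor $V$ of length $m - 1$ by $A V A$. Its class does not depend on the choice of $V$, and we write $W [m, m']$ for $W [m] [m']$. Inserting the pair adds a handle, on which the curves $a \bar b$ and $b V$ meet once and have winding numbers $0$ and $\pm m$. So $m$ enters the greatest common divisor $\rho$, and it contributes $m / 2 + 1$ to the Arf invariant.

\begin{lemma} \label{l_euclid}
Let $a V_1 b V_2 a V_3 b$ be a factor. Flips of $a$ and $b$ inside it turn it into $(V_3 V_2 V_1) [m]$, where $m$ is the greatest common divisor of the spans of $a$ and $b$.
\end{lemma}

\begin{proof}
Deleting $a$ and $b$ gives $V_3 V_2 V_1$, and their flips do not change this word. By duality let $|V_1| \leq |V_3|$. After $|V_1|$ right flips of $a$, which preserve both spans, $V_1$ is empty. If $V_3$ is also empty we have a pair. Otherwise one more flip subtracts the span of $a$ from that of $b$, and the chords still cross. Now use induction.
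\end{proof}

\begin{lemma} \label{l_pair}
If $W'$ arises from $W$ by a flip, or $m \leq 2$ and $W'$ arises by the slide of a free leaf, then $W [m] \sim W' [m]$. For a line we assume here that $|W| \geq 5$ and $m \neq |W|$.
\end{lemma}

\begin{proof}
It suffices to shift both copies of $A$ away from the two corners used by the move. At most four positions are forbidden, which settles the cycles of length at least five. Flips do not change shorter cycles. In a line, the two corners of a flip are interior and not adjacent. Checking the positions from the left, we see that all of them are forbidden only if $m = |W|$ or $|W| = 4$. For a slide $e e y \mapsto y e e$ we put the pair next to or around another letter; if there is none, then $W' = W$.
\end{proof}

\begin{lemma} \label{l_rel}
We have $W [m, 1] \sim W [m - 1, 1]$ for $m \geq 2$, and $W [m, 2] \sim W [m - 4, 2]$ for $6 \leq m \leq |W|$.
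\end{lemma}

\begin{proof}
Let $C = c d$. In $C C A V A$ shift $A$ one step to the left and apply Lemma~\ref{l_euclid} to $c d c A d$. In $C x C A V A$ shift $A$ five steps to the left.
\end{proof}

\begin{proposition} \label{p_cycle}
Let $W$ be a cycle, and assume that the graph is not small or has no free nodes. Then its class is determined by the invariants of Theorem~\ref{t_APS} and, if $g \geq 2$, by whether it is symmetric. The symmetric cycle $(* *) [2, 4]$ is determined by these invariants alone.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l_euclid} and~\ref{l_pair}, $W \sim B [m_1, \ldots, m_g]$, where the chords of $B$ do not cross. They cut a disc into regions. A region with $p$ blanks is a face of type $(p, 0)$, or a free node if $p = 0$, and has order $- p - 2$. A factor $e *^p e$ can be moved past any letter. So we can make all regions adjacent to a chosen one and arrange them at will. This settles $g = 0$.

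Let $g \geq 1$ and write $W \sim W_0 [m]$ with $m$ minimal. If $m \geq 2$, the pair $A$ can be shifted so that it crosses any given chord of $W_0$. By Lemma~\ref{l_euclid} and minimality,
\begin{equation} \label{e_div}
m \mid l + 2 \quad \text{for every span $l$ of a chord of $W_0$}.
\end{equation}
Applying that lemma to the inner span of $b$ and the outer span of $a$ shows that $m$ is a proper divisor of $|W_0| + 2$. If $g = 1$, it follows that $m$ divides all orders, so $m = \rho$. Moreover, $m \leq 2$ if there is a free node. Thus Lemma~\ref{l_pair} settles $g = 1$.

Let $g \geq 2$. We claim that $W$ is symmetric if $m \geq 3$. Write $W_0 \sim W_1 [m_1]$ and $N = |W_1|$. We may assume that $s = m - 3$ and $t = m_1 - 1$ are at most $N / 2$, and that
\[
W = (A V_1 C A V_2 C V_3), \qquad |V_1| = s, \quad |V_2| = t.
\]
If $|V_3| \geq 2$, shifting $C$ two steps to the right lowers $m$. Hence $s + t \geq N - 1$. By~\eqref{e_div}, $s + 3$ divides $t + 3$ and $N - t + 3$. So $s = t = N / 2$, and the copies of $A$ are opposite. Now~\eqref{e_div} shows that all chords join opposite letters, which proves the claim. For a symmetric cycle, $B$ and the $m_i$ are determined by the faces.

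Assume that $W$ is not symmetric. By~\eqref{e_div}, $m = 2$ if the graph is bipartite, and $m = 1$ otherwise. In the latter case Lemma~\ref{l_rel} gives $W \sim W_1 [1, 1]$, and $W \sim B [1, \ldots, 1]$ by induction. In the former case it gives $W \sim W_1 [m_1, 2]$ with $m_1 \in \{ 2, 4 \}$. If $g \geq 3$, then $W_1 [m_1]$ is symmetric only when it equals $(* *) [2, 4]$.

By induction, if $B \neq (* *)$, then $W \sim B [m_1, 2, \ldots, 2]$ with $m_1 \in \{ 2, 4 \}$. These two cycles have different Arf invariants if all orders are divisible by $4$, and otherwise $B [2] \sim B [4]$. If $B = (* *)$, then $W \sim B [2, m_2, 2, \ldots, 2]$ with $m_2 \in \{ 2, 4 \}$, and the Arf invariant determines $m_2$. This also proves the last assertion.
\end{proof}

\begin{proposition} \label{p_bouquet}
The bouquets of a given genus which have no cycles and are not necklaces are related by flips.
\end{proposition}

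\begin{proof}
We show by induction that the line $W$ is equivalent to a product of factors $c d c d$. By Lemma~\ref{l_rel} it suffices, as above, to show that the minimal $m$ with $W \sim W_0 [m]$ is $1$. We have $m \neq |W_0|$, since otherwise the last letter of $W_0$ crosses $a$ and has smaller span. So we may assume that $W_0$ is a product of factors $c d c d$, or $W_0 = w w$ with $n = |w| \geq 4$ even. Put the first copy of $A$ at the beginning. It is enough to find crossing chords with coprime spans.

Let $W_0$ begin with $c d c d$. If $m \neq 3$, then $c$ or $d$ has span $1$. If $m = 3$, then $W_0 \neq c d c d$, as $W$ is not a necklace, and we shift $A$ to get $c d c A d x A$.

Let $W_0 = w w$. Then $m \neq n + 1$. If $1 < m \leq 2 n$, two consecutive letters of $w$ have spans $n - 1$ and $n + 1$. If $m = 2 n + 1$, flip the first letter of $w$ to the left. Then $b$ and the second letter of $w$ cross and have spans $n$ and $n - 1$.
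\end{proof}

\section{Dipoles} \label{s_dipole}

In this section dipoles have no cycles, their nodes are numbered, and we use only flips. If $X$ has $n$ edges, then the lines beginning at the first and at the second node have lengths $n + d$ and $n - d$, where $d = d (X)$ is even and $|d| < n$. We call such values of $d$ \emph{allowed}. There is one face if $n$ is odd, and there are two if $n$ is even.

Deleting a letter common to both lines gives a dipole $Y$ with $n - 1$ edges. Conversely, given $Y$ and an allowed $d$, such a letter can be inserted, uniquely up to its flips. We denote the result by $Y \ext{d}$, and put $K \ext{d', d} = K \ext{d'} \ext{d}$. By Lemma~\ref{l_lift} the class of $Y \ext{d}$ depends only on that of $Y$.

\begin{lemma} \label{l_braid}
If all values are allowed and $d'' = d (K)$, then $K \ext{d', d} \sim K \ext{d' + d - d'', d}$.
\end{lemma}

\begin{proof}
Let $K$ have $n - 2$ edges. If $|d| \leq n - 2$, write its lines as $U V' W$ and $U' V W'$ with
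\[
|U| - |U'| = d + d', \quad |V| - |V'| = d - d'', \quad |W| - |W'| = d'' - d'.
\]
This is possible, since the absolute values of these numbers add up to twice the largest of $|d|$, $|d'|$, $|d''|$ and $|d' + d - d''|$. Deleting $s$ or $t$ from $U s V t W$, $U' s V' t W'$ gives the two descriptions. If $d = n - 1$, the second line is a letter $s$. Then we delete $s$ before and after the flip $U t s W t y Z \mapsto U y t W s t Z$, where $|W| + 1 = d - d''$. The case $d = 1 - n$ is symmetric.
\end{proof}

Put $\varepsilon (X) = \Arf (X)$ for $n$ odd and $\varepsilon (X) = \Arf (X^+)$ for $n$ even. If dipoles $X$ and $Z = X - \{ s, t \}$ have one face, then faces $\alpha$ of $X - s$ and $\beta$ of $X - t$ span the orthogonal complement of the homology of $Z$. Therefore
\begin{equation} \label{e_arf}
\Arf (X) = \Arf (Z) + Q (\alpha) Q (\beta).
\end{equation}
Letters can be inserted at positions depending only on the lengths of the lines. Hence the differences between $\varepsilon (K)$, $\varepsilon (K \ext{d'})$ and $\varepsilon (K \ext{d', d})$ depend only on these lengths when $K$ has one face. In particular, so does $\varepsilon (Y \ext{d}) - \varepsilon (Y)$ when $Y$ has one face.

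The exceptional dipoles without cycles are easily listed. There are the necklaces $[w', w]$, $[w, w']$, where $a = |w'|$ and $b = |w|$ are not both odd. Here $d = a$ if $b$ is odd, $d = - b$ if $a$ is odd, and $d = 0$ otherwise. There are also the pendants, with $n$ even and $|d| = n - 2$. So for $n \geq 4$ the dipole $Y \ext{d}$ is exceptional if and only if $Y$ is a necklace, with families of sizes $a$ and $b$, and
\begin{equation} \label{e_exc}
d \equiv 0 \bmod (n - 2) \ \text{ for $n$ even}, \qquad d \equiv a \bmod (n - 1) \ \text{ for $n$ odd}.
\end{equation}
By Lemma~\ref{l_split} the class of a pendant arises from each necklace $Y$. For $n \leq 4$ the class of a dipole is thus determined by $n$ and $d$, except that for $(n, d) = (4, 0)$ there are two necklaces, with $\rho = 0$ and $\rho = 2$.

\begin{proposition} \label{p_dipole}
Let $X$ be a dipole with $n \geq 5$ which is not exceptional.
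\begin{enumerate}
\item For every allowed $d'$ there is $Y$ with $d (Y) = d'$ and $X \sim Y \ext{d}$.
\item The class of $X$ is determined by $n$, $d$ and $\varepsilon$.
\item If $n = 5$, or $n = 6$ and $|d| \neq 2$, then it is determined by $n$ and $d$. If $n \in \{ 5, 6 \}$ and $|d| = 4$, then the exceptional dipole has the other value of $\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. Write $X = Y \ext{d}$. We first arrange that $Y$ is not a necklace. Suppose that it is one, and write $Y = K \ext{d'}$.

If $n$ is even, then $d (K) = 0$ and $d \not\equiv 0 \bmod (n - 2)$. One of $d' \pm d$ is allowed, and Lemma~\ref{l_braid} replaces $Y$ by $K \ext{d' \pm d}$, which is not a necklace by~\eqref{e_exc}. If $n$ is odd, then $d' = 0$. We can choose $K$ with $d (K) \equiv a \bmod (n - 1)$ and $d \cdot d (K) \geq 0$. Then $0 < |d - d (K)| \leq n - 3$, and we replace $Y$ by $K \ext{d - d (K)}$.

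Fix $d'' = d \pm 2$ with $|d''| \leq n - 3$. Now $Y$ is a pendant or the induction hypothesis applies to it, so $Y \sim K \ext{d'}$ with $d (K) = d''$. By Lemma~\ref{l_braid}, $X \sim K \ext{d', d}$ for all allowed $d'$. This proves~(1).

If $n = 5$, then $K$ is determined by $d''$, so there is one class. For $d = 4$ the lines $* [2, 2]$ and $* [2, 4]$ represent this class and the necklace, and their Arf invariants differ. If $n = 6$ and $|d| \neq 2$, then $Y \ext{d}$ is exceptional exactly when $Y$ is. Taking $d' = 4$ we obtain~(3).

Finally, let $X_i \sim K_i \ext{d', d}$, $i = 1, 2$, have the same $\varepsilon$. Then so do $K_1 \ext{d'}$ and $K_2 \ext{d'}$, for every $d'$. If $n = 6$, take $d' = 4$ and use~(3). If $n \geq 7$, then by~\eqref{e_exc} we can choose $d'$ so that neither is exceptional, and use induction.
\end{proof}

\section{Closed and small graphs} \label{s_base}

For dipoles, condition~(2) of Theorem~\ref{main_A} implies the following one.
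\begin{itemize}
\item[(2$'$)] The lines of $X_1$ and $X_2$ have the same lengths. If they lie in different faces, then $X_1^+$ and $X_2^+$ satisfy~(1).
\end{itemize}
We call an exceptional graph \emph{negligible} if it has a core which is $(* *) [2, 4]$, or a dipole with $n \in \{ 5, 6 \}$ and $|d| = 4$. Here lines of faces of type $(p, 1)$ with $p \geq 2$ are contracted first.

\begin{proposition} \label{p_base}
Closed or small graphs satisfying~\textup{(1)}, \textup{(2$'$)} and~\textup{(3)} are equivalent. If $g \leq 1$, then~\textup{(1)} suffices. If one of the graphs is negligible, then~\textup{(3)} may be omitted.
\end{proposition}

\begin{proof}
By Lemma~\ref{l_leaf} we may assume that there are no bigons and no faces of type $(p, 1)$ with $p \geq 2$. By Lemma~\ref{l_core} it suffices to find equivalent cores. Cores of exceptional graphs are exceptional, and~(3) makes them equivalent. So for $g \geq 2$ we consider a graph $X$ which is not exceptional. To change its core we merge all cycles but one, $C$, perform flips, and then merge $C$. Put $k = |C|$.

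\emph{Closed graphs which are not small or have only trivial lines.} Let $M$ be a longest cycle; if there is no cycle, the graph is a single edge. We use Proposition~\ref{p_cycle}, which settles $g = 0$. Let the core be $W_0 [m]$. If $C$ is a monogon, shifting a copy of the pair across it lowers $m$ by one. So we reach $m = 1$, and we are done.

Otherwise $C$ and the remaining cycle have lengths $k, k' \geq 3$, and we can place the window so that they are $(s U A V)$ and $(s U' A V')$. Then $m = k - 2 - |U| + |U'|$. Shifting $A$ adds one to $|U|$ modulo $k - 2$ and to $|U'|$ modulo $k' - 2$. By the Chinese remainder theorem, $m$ can be replaced by any number in $[1, |W_0| + 1]$ congruent to it modulo $h = \gcd (k - 2, k' - 2)$. Note that $k + k' - 4 = |W_0| + 2$.

If $g = 1$, take $m$ minimal over all cores. Some such number $m'$ satisfies $\gcd (m', |W_0| + 2) = \gcd (m, h)$. Hence $m \mid h$ for every $C$, and $m = \rho (X)$.

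Let $g \geq 2$. If the core is symmetric, then $k < k'$ for a shortest $C$, since $X$ is not symmetric, and $W_0 [m - h]$ is not symmetric. So let the core be not symmetric. If it is bipartite, we write it as $W_0 [2]$. If $X$ is not bipartite, then some $k$ is odd, and $W_0 [2 + h]$ is neither bipartite nor symmetric. If $X$ is bipartite, and the core has an Arf invariant while $X$ has none, then some $k$ is divisible by $4$. In this case $W_0 [2 + h]$ has the other Arf invariant. Symmetric cycles with given faces have only one Arf invariant. So, given two cores with different invariants, one of them can be changed in this way without becoming symmetric.

\emph{The remaining small graphs.} Let $M$ be a longest line. A bouquet of genus $0$ merges into the graph with a single loop, and one of genus $1$ has the core $a b a b$. For dipoles with $g \leq 1$ we use the list preceding Proposition~\ref{p_dipole}. Here the faces determine the lengths of the lines, except for the lengths $3, 3$ and $5, 1$, which give $\rho = 0$ and $\rho = 2$. So let $g \geq 2$. Monogons occur only in bouquets and are treated as above.

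Suppose that the core is exceptional. By the choice of $M$ it is not a necklace with two faces. After contracting a face of type $(1, 1)$, its lines therefore arise by cutting a cycle $(w w)$, where $l = |w| \geq 4$. There is one cut, or $l$ is odd and there are two cuts at odd distance. Let $C$ be a shortest cycle and $k' = 2 l + 2 - k$. Since $X$ is not exceptional, $k' \notin \{ 2, k \}$. Put the window at the beginning of the merged line.

If $k < k'$, let $A$ be the last two letters of the window. The opposite copy of $A$ and the letter following it lie outside the window. By parity a cut can separate these three letters only inside $A$, and then we move the window by one step. Now shift $A$ to the right, so that it passes the edge $s$ of the window inside $C$. If $k > k'$, let $A$ be the two letters following the window, and shift $A$ to the left across $s$. In both cases the copies of $A$ are not opposite in the new core, so it is not exceptional. For bouquets we now apply Proposition~\ref{p_bouquet}.

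For dipoles it remains to match $\varepsilon$. If all cycles have length $2$ modulo $4$, this follows from~(1) and~(2$'$). Let $4 \mid k$. By Proposition~\ref{p_dipole} we may assume that the core has $n \geq 7$ or $(n, |d|) = (6, 2)$, so the merged line has at least $8$ letters. Take a dipole $K$ in which this line is shorter by $4$, and which is not exceptional if $n \geq 7$; for this it suffices that $K$ has a pair of span $2$.

If $k = 4$, choose a window of length $3$ in this line of $K$, and insert a pair of span $2$ in the remaining line. If $k \geq 8$, choose a window of length $k - 5$, and insert the pair in its cycle. When the pair encloses the edge $s$ of the window, the core is $K [4]$ or $K [k - 4]$, respectively. When it encloses another letter, the core is $K [2]$. These cores are not exceptional and have different $\varepsilon$.

Finally, the cycles of a negligible graph have length $2$ modulo $4$. So the last assertion follows from Propositions~\ref{p_cycle} and~\ref{p_dipole}(3).
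\end{proof}

\section{Existence of leaves} \label{s_leaves}

In the next three lemmas $X$ is not small and has an open face, and all words of length two in the other faces are contracted. A node $c$ which is not free is \emph{loose} if $\bar h$ is not first at its node for any half-edge $h$ of $c$. The face of a loose node is open. The edges at $c$ other than loops are \emph{spokes}, and a \emph{run} is a maximal interval of spokes at another node.

\begin{lemma} \label{l_loose}
A loose node is a block in some equivalent graph.
\end{lemma}

\begin{proof}
Minimize the degree of $c = [h_1, \ldots, h_d]$ among the equivalent graphs in which it is loose. All moves below keep it loose. There are no loops at $c$, since the left flip of the earliest one would lower the degree. A run preceded by another half-edge begins with $h_1$, since otherwise the left flip of its first edge lowers the degree. Any other run is a whole free node. It contains $h_1$, since otherwise the left move of its edges lowers the degree. So there is only one run $R$, and it begins with $h_1$, because $X$ is not a dipole.

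Let $w$ be the longest common prefix of $c$ and $R$. If $c \neq [w]$, move $w$ to the right. The degree does not change, but $c$ and $R$ now begin with different edges, a contradiction.
\end{proof}

\begin{lemma} \label{l_block}
If a block $c = [w]$ is not free and $X$ is not a pendant, then the face of $c$ contains a leaf in some equivalent graph.
\end{lemma}

\begin{proof}
Let $w = w_1 \cdots w_k$, where we may assume that $k \geq 3$. It suffices to reach a graph in which the edges of $c$ lead to one node, in the same order, but do not form an interval there. Indeed, the left move of the last run then lowers the degree and preserves this situation, until $c$ is a leaf.

A line of length two is a splitting, so by Lemma~\ref{l_leaf} we can trade it for a leaf at the beginning of another non-trivial line of its face. Thus we may assume that there are no such lines. Let $M$ be the word of $X - c$ along which the block slides. If all letters of $M$ have their other occurrence in a trivial line, then $M$ is a line, as $X$ is not a pendant. It begins at a leaf, which we slide into the block.

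Otherwise choose a letter $z$ of $M$ without this property, and slide the block so that $w z$ is a factor. If $z$ occurs twice in a line $M$, we use its first occurrence. If $z$ can be moved twice to the left, it separates $w_{k - 2}$ from $w_{k - 1}$ and we are done. This or the dual procedure works, unless the other occurrence of $z$ lies in another line $z' z z''$ of length three. In that case write $w = w^- x y$. Flip $z$ to the left, $y$ to the left, and $x$ to the right. The factors $w z$ and $w$ and the line $z' z z''$ become
\[
w^- z'' x z', \qquad w^- y z, \qquad y z x.
\]
After the right move of $w^-$ we have $c = [y, z]$, and another node begins with $y, w^-, z$, as required.
\end{proof}

\begin{lemma} \label{l_exist}
If $X$ is not a necklace, then some equivalent graph has a loose node. If $X$ has just two nodes and their faces are open and different, then either node can be made loose.
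\end{lemma}

\begin{proof}
Suppose not. Let $c$ be a node which is not free and at which a non-trivial line begins or ends; in the second claim, let it be the given node. A block can be made loose by a slide, so by the dual of Lemma~\ref{l_loose} the dual claim fails as well. We say that a node \emph{points} to the other end of its first edge. In every equivalent graph without loops at $c$, pointing is a permutation of the nodes which are not free, and the same holds for last edges. Minimize the degree of $c = [h_1, \ldots, h_d]$, keeping the lengths of the lines fixed.

\emph{Step 1: there are no loops at $c$.} If a spoke is followed in $c$ by a half-edge $l$ of a loop, then $\bar l = h_1$, since otherwise the left flip of the loop lowers the degree. The dual statement also holds. So if there are loops, the spokes form one interval of $c$, preceded by $\bar h_d$. A run preceded by another half-edge must begin with the first spoke, and we flip this spoke to the left. If, instead, a run is followed by another half-edge, we argue dually. If all runs are whole nodes, we move all spokes to the left. These nodes are alone in their faces, by our assumptions, so the lengths are kept. In each case the degree is unchanged, and now a spoke is followed by $h_d$. Hence $\bar h_d = h_1$, and the line at $c$ is trivial, a contradiction.

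\emph{Step 2: the shape of $c$.} As in Lemma~\ref{l_loose}, no run is a whole free node, and every run begins with $h_1$, except for the run $R$ which begins the node $b$ pointing to $c$. If $R$ were all of $b$, then $c$ would point to $b$, and $X$ would be a dipole. So $R$ is followed by another half-edge, and hence ends with $h_d$. The dual of the last argument in Lemma~\ref{l_loose} shows that $R$ is a suffix $w$ of $c$.

We call a list which is a suffix of one node and a prefix of another a \emph{link}. Thus $w$ is a link, and dually a link $w'$ is a prefix of $c$. There are at most two runs, so $c = [w', w]$. By the choice of $c$ and duality, $|w| \geq 2$.

\emph{Step 3: a chain of links.} Take a longest chain of nodes $c = b_0, b_1, \ldots, b_t$ and links $w_1 = w, \ldots, w_t$ such that $b_i = [w_i, w_{i + 1}]$ for $0 < i < t$. It does not close up, since $X$ is not a necklace. As $b_t$ is not loose, $b_t = [w_t, z, \ldots]$.

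We can arrange that $\bar z$ is not first. Indeed, suppose that it is first at $b^+$, and let $w^+$ be the longest common interval of $b_t$ and $b^+$ beginning with $z$. It is followed by some $x$ at $b_t$, by maximality of the chain, and by some $y \neq x$ at $b^+$, as $b^+$ is not loose. Only $b^+$ points to $b_t$, so $\bar x$ is not first. Move $w^+$ to the right. Since $b^+$ must still point to $b_t$, the edge $y$ leads to $b_t$, and the chain is intact. Now $x$ takes the place of $z$.

Shorten the chain so that $w_1$ is its only link with at least two edges; its initial node $b_0$ still consists of two links. Move $z$ to the left $t + 1$ times. Its end travels along the chain to $b_0$ and then to $b_1$, where it arrives before the last two edges of $w_1$. These moves are possible: when this end is at $b_i$ with $i < t$, the other end is not first, because $b_{i + 1}$ already points to $b_i$. Move the edges of $w_1$ preceding $z$ to the right. Now $z$ is first at $b_1$, so its other end lies at $b_0$. This end must have followed the first one along the chain, one step behind. Hence $z$ bounds a bigon, a contradiction.
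\end{proof}

We next study a necklace with a leaf. If all families of a necklace are odd, it has one cycle and one face containing all cilia. Otherwise the even families cut it into segments. The cilia of a segment lie in one face, which also contains both sides of the odd families of this segment.

\begin{lemma} \label{l_neck}
Let $b' = [\ldots, w']$, $u = [w', w]$ and $b = [w, \ldots]$ be consecutive nodes of a necklace $Y$, where $w = w_1 \cdots w_k$, $k \geq 2$, and $w' = w'' x$. Let $G$ be the face of $u$.
\begin{enumerate}
\item If $F$ is the face of $b$, then $Y^F \sim Z^G$, where $Z$ has the nodes
\[
[\ldots, w, w''], \qquad [w_1, w'', w_2, \ldots, w_k, e], \qquad [e, \ldots]
\]
in place of $b'$, $u$ and $b$.
\item Let $Y$ have at least three nodes and put $s = w_{k - 1}$. Let $F$ be the face just before $s$ at $b$, or a bigon added there by doubling $s$. Then $Y^F \sim Z^G$, where $Z$ arises by moving $s$ so that it begins $u$ and ends just before $w_{k - 2}$ at $b$, or just before $x$ at $b'$ if $k = 2$.
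\end{enumerate}
\end{lemma}

\begin{proof}
(1) Attach the leaf by an edge $e$ at the beginning of $b$. Move $w$ to the left and then $w''$ to the right. Now $u = [x]$ is a leaf.

(2) Attach the leaf just before $s$ at $b$, and flip $s$ to the left. We obtain a splitting of $u$ at $w_k$, with $s$ added as in Lemma~\ref{l_split}. Pass to the splitting at the first edge.
\end{proof}

In~(1), if $|w'| = 1$, then $Z$ is the necklace with the sizes of $w'$ and $w$ interchanged. If $|w'| = k = 2$, then $Z$ is a necklace with the bigon $G$. In the other cases of~(1), and in~(2) for $k \geq 3$, the graph $Z$ is not a necklace. If moreover $g \geq 2$, then $G$ has at least three corners in $Z$, so $Z$ is not exceptional.

\begin{proposition} \label{p_leaf}
If $X$ is neither small nor exceptional, then every open face $F$ contains a leaf in some equivalent graph.
\end{proposition}

\begin{proof}
We use induction on the number of edges. By Lemmas~\ref{l_leaf} and~\ref{l_loose}--\ref{l_exist} we may assume that the words of length two in the faces which are not open are contracted, and that $X = Y^G$ with $G$ open in $X$. Let $G \neq F$. If $Y$ is neither small nor exceptional, we use induction. Otherwise it suffices to make a node of $F$ loose, or a leaf. For a bouquet $Y$ this is the second claim of Lemma~\ref{l_exist}.

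Let $Y$ be a dipole with nodes $u_1$ and $u_2$, where $F$ is the face of $u_1$. We may assume that the line beginning at $u_2$ is non-trivial. It is enough to make the edge of the leaf first at $u_2$, since then $u_1$ is loose. This is immediate if $G$ is the face of $u_2$. If $G$ is a cycle of $Y$, make it a window at the beginning of this line, as in Lemma~\ref{l_core}. Attach the leaf in the second place at $u_2$, and flip the first edge to the right.

If $Y^\red$ is a pendant which is not small, attach the leaf away from its block, which then stays loose. Finally, let $Y^\red$ be a necklace with at least three nodes. If $G$ is a cycle of $Y$, apply Lemma~\ref{l_neck}(2) to a node $u$ of $F$. Otherwise there are even families, and Lemma~\ref{l_neck}(1) passes the leaf to the preceding face. The new remainder is a necklace with the same cyclic order of faces, or is covered by an earlier case. Repeating this we reach $F$.
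\end{proof}

\section{Proof of Theorem~\ref{main_A} for flat graphs} \label{s_flat}

Let $X$ be flat with $v$ nodes, and put $t = v - \rho$. We view $X$ on the closed torus. Since all orders vanish, the winding number of an essential simple closed curve $\gamma$ is $\rho \lambda (\gamma)$, where $\lambda$ is an epimorphism from the first homology group to $\mathbb{Z}$. A circuit with $\lambda > 0$ has at least $\rho$ cilia on its left, so one of them lies in any given large face. A \emph{waist} of a face is an essential simple closed curve with $\lambda = 0$ which runs in this face, except for passing through one node.

\begin{lemma}
If there are at least three large faces, then each has a waist.
\end{lemma}

\begin{proof}
Let $F$ be large, with $p$ cilia. Suppose that its closure contains no essential curve. Filling in the holes we obtain a disc $D$ bounded by a circuit. Contract $D$, choose a circuit with $\lambda > 0$, and lead it along the boundary of $D$ with $D$ on its right. If it touches $D$ in only one node, we go around $D$ only when this is needed to put a cilium of $F$ on the right. The resulting curve has at most $v - p < \rho$ cilia on its left, which is impossible.

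So some essential curve $\gamma$ runs in $F$ and through one node. It divides the boundary of $F$ into two closed walks with opposite homology classes. If $\lambda (\gamma) \neq 0$, one of them passes at least $\rho - 1$ cilia of $F$. This leaves at most $t + 1$ cilia for the other two large faces, a contradiction.
\end{proof}

Waists of different faces are parallel and have at most one common point, so they do not cross. As faces are connected, we obtain a cyclic order of the large faces, which we orient by $\lambda$. This is the order in condition~(4).

We show that it is invariant. A block with two edges needs a face of type $(1, 1)$, and a longer block forces $\rho = 0$. So by Proposition~\ref{p_gen} it suffices to consider a move at one edge $e$. The faces not adjacent to $e$ keep their waists. This settles the case where at most one large face is adjacent to $e$. Suppose that $e$ separates large faces $F$ and $G$. Then $X - e$ contains a circuit $Z$ with $\lambda > 0$, and $\lambda (Z) = 1$ because $v < 2 \rho$. Cut the torus along $Z$ and a waist of a third large face. In the resulting disc $F$ and $G$ are disjoint and connected, and each meets both copies of $Z$. So their order can be read from their cilia on the left of $Z$, which the move does not change.

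Now we prove sufficiency. A flat graph which is small or exceptional is, up to bigons, a necklace whose families have one or two edges. Such a necklace has $\rho$ nodes. Choose numbers $0 \leq r_F \leq p_F$ with sum $\rho$, where $p_F$ is the number of cilia of $F$. By Proposition~\ref{p_leaf} we can remove $p_F - r_F$ leaves from each face $F$ and reach such a necklace. It is determined by $r$ and by the cyclic order of the faces with $r_F > 0$; the other faces have become bigons. If $\rho \leq 2$ we are done.

Let $\rho \geq 3$. For a cyclic order $\sigma$ of all faces with $p_F > 0$, let $X (\sigma, r)$ be the corresponding necklace with its bigons and leaves. Suppose that $F$ follows $G$ in $\sigma$, that $r_G > 0$, and that $r_F < p_F$. Lemma~\ref{l_neck} with $k = 2$ transfers one unit from $r_G$ to $r_F$: we use~(1) if $r_F > 0$, and~(2) if $r_F = 0$. So the class of $X (\sigma, r)$ does not depend on $r$. If $F$ is not large, we can take $r_F = 0$, and then its place in $\sigma$ is irrelevant. Hence the class depends only on the restriction of $\sigma$ to the large faces, which is the order defined above.

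\section{Proof of the main results} \label{s_proof}

It remains to prove sufficiency in Theorem~\ref{main_A} for graphs which are not flat. We will remove a leaf, so we must deal with remainders which are exceptional or are dipoles.

\begin{lemma} \label{l_one}
An exceptional graph of genus $1$ which is not flat is equivalent to every graph in its derived equivalence class.
\end{lemma}

\begin{proof}
By Proposition~\ref{p_base} we may assume that it is neither closed nor small. Its reduced graph is then a necklace with families of sizes $3, 1, \ldots, 1$, or a pendant with $|w| \in \{ 3, 4 \}$. Its faces determine it among the exceptional graphs, and their non-zero orders are $l$ and $- l$ for some $l$. It contains the dipole $[a, b, c]$, $[a, b, c]$, whose circuits have winding number $0$, so $\rho = l$. A graph with the same faces which is not exceptional has a closed remainder, by Proposition~\ref{p_leaf}. For such a graph $\rho$ is a proper divisor of $l$, by the proof of Proposition~\ref{p_cycle}.
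\end{proof}

We call an exceptional graph \emph{composite} if its reduced graph is a necklace with an empty family or with at least two fat families. In the next three lemmas $g \geq 2$, and the graphs with the leaf have no bigons and no faces of type $(p, 1)$ with $p \geq 2$.

\begin{lemma} \label{l_simple}
Let $Y$ be exceptional, but neither composite nor negligible. Let $F$ be a face with at least one corner, and with at least two if $Y^\red$ is a pendant. Then $Y^F \sim Z^F$, where $Z$ is composite or not exceptional. If $Y$ is a dipole, then $Z$ is not exceptional, and $Y$ and $Z$ satisfy~\textup{(2$'$)}.
\end{lemma}

\begin{proof}
Since $g \geq 2$, after flips $Y^\red$ has a factor $a b c d$ which occurs twice. If it has two words of length at least three, they share a fifth letter, which we delete. If $F$ contains one of the long words, put the leaf between $b$ and $c$. If $F$ is a bigon, put it on $b$ and delete one of its edges, with the same effect. If $F$ has type $(p, 1)$, put its line of length two on $a$ and delete one of its letters, so that the long word becomes a line beginning with $a b c d$. Then slide the leaf two steps from the beginning of this line. The deleted letter is not a blank before either slide, so Lemma~\ref{l_lift} applies.

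Now the remainder has one long word, all of whose chords have the same span $|V| + 3$. Up to duality we have the factor
\[
A \, e \mid e \, c d \, V A \, c d, \qquad A = a b,
\]
where the bar is the cilium of the leaf. Here $|V| \neq 1$, as $Y$ is not negligible. Shift $A$ to the right, obtaining $e A \mid e \, c d V c A d$. The spans of $c$ and $d$ are $|V| + 1$ and $|V| + 3$. By Lemma~\ref{l_euclid} we can replace $c d V c A d$ by $c d c d A V$ if $|V|$ is even, and by $c d x c A d V'$ if $V = x V'$ has odd length. Shift $A$ back to the left. The leaf is restored, and in the remainder $c$ has span $1$ or $4$, which differs from $|V| + 3$.

Restore the deleted edges one at a time by Lemma~\ref{l_lift}, and each time restore the leaf by Lemma~\ref{l_two}. The new remainder $Z$ has the faces of $Y$ and contains the graph just found. If $Z$ were exceptional and not composite, it would be of the same kind as $Y$, and all chords of this subgraph would have span $|V| + 3$. Finally, for a dipole all these moves extend to the graph with the additional edge of $Y^+$, since only the leaf is ever full. This gives~(2$'$), and $Z$ is not composite, by the lengths of its lines.
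\end{proof}

\begin{lemma} \label{l_comp}
If $Y$ is composite and has at least three nodes, then $Y^F \sim Z^F$ for some $Z$ which is not exceptional.
\end{lemma}

\begin{proof}
First we find a leaf, in any open face, whose remainder is not exceptional. Some family has at least three edges, since $g \geq 2$. If $F$ is a cycle of $Y$, apply Lemma~\ref{l_neck}(2) to this family. If $F$ is not a cycle and all families are odd, apply Lemma~\ref{l_neck}(1) repeatedly to one fat family, until it is preceded by another, and then once more.

Otherwise pass the leaf backwards from face to face by Lemma~\ref{l_neck}(1). We reach a remainder which is not exceptional, or a leaf in a bigon, or a face to which Lemma~\ref{l_neck}(2) applies with $k \geq 3$.

If the leaf so obtained is not in $F$, create a second leaf in $F$ by Proposition~\ref{p_leaf}. Its remainder has a leaf in an open face, so it is not exceptional.
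\end{proof}

\begin{lemma} \label{l_three}
Let $X_1$ and $X_2$ be bipartite graphs with three nodes, which are neither closed nor exceptional and have no face of type $(2, 0)$. If they satisfy~\textup{(1)}, then $X_1 \sim X_2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p_leaf} we can remove a leaf from any open face $F$, and the remainders are dipoles. By Lemma~\ref{l_simple} and Proposition~\ref{p_base}, it suffices to find remainders which satisfy~(2$'$) and are not composite.

We need one more relation. Let $K$ be a dipole without cycles and with two faces. Let its first line have length $l$, and write its second line as $U V$ with $|U|$ even. Split the first node and add an edge $s$ as in Lemma~\ref{l_split}, ending between $U$ and $V$. The three lines have lengths $l$, $|V| + 1$ and $|U| + 3$. By Lemmas~\ref{l_split} and~\ref{l_two}, either of $u'$ and $u''$ can be made a leaf by flips. The remainders are of the form $K \ext{d}$, with lines of lengths
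\begin{equation} \label{e_wall}
(|V| + 1, \, |U| + l + 1) \qquad \text{and} \qquad (|V| + l - 1, \, |U| + 3).
\end{equation}
So in the presence of a leaf $d$ can be changed by $l - 2$.

\emph{Case 1: all cilia lie in one face.} We show that the remainder $Y$ can be chosen with a trivial line. Suppose that both its lines are non-trivial. If $Y$ is exceptional, it is composite. We make it not exceptional by Lemma~\ref{l_neck}(1) if it has two fat families, and by~\eqref{e_wall} with $l = n - 1$ and~\eqref{e_exc} if it has an empty family.

Let the second line be a longest one, and merge the cycles into it. By the proof of Proposition~\ref{p_base} the core can be chosen not exceptional. By Proposition~\ref{p_dipole}(1) it is equivalent to $K \ext{d}$ with $l = 4$. Now~\eqref{e_wall} shortens the first line by two letters at a time, until it is trivial. The cycles are carried along by Lemma~\ref{l_core}.

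\emph{Case 2: a face $F$ has type $(2, q)$ with $q \geq 4$.} The first line of the remainder has length $q$. Merge the cycles into the second line, and let the core have $n$ edges. If $l \leq q$, we can join the lines of lengths $|V| + 1$ and $|U| + 3$ above by an edge which cuts off $F$. By Lemmas~\ref{l_lift} and~\ref{l_two}, relation~\eqref{e_wall} then changes $d'$ by $l - 2$ in a core $K \ext{d', d}$.

An exceptional core has this form with $K$ a necklace, $l = n - 2 \leq q$ and $d' \leq 0$. After the change it is not exceptional, by~\eqref{e_exc}. So we may assume that the cores are not exceptional, and it remains to match $\varepsilon$. By~\eqref{e_arf},
\[
\varepsilon (K \ext{d', d}) = \Arf (K \ext{d'}) + \frac{q}{2} \cdot \frac{n + d'}{2}.
\]
If $4 \mid q$, then~(2$'$) follows from~(1). Otherwise, for $n = 6$ there is only one class of cores. For $n \geq 8$ take $l = 4$. Changing $d'$ by $2$ preserves $\Arf (K \ext{d'})$, by Theorem~\ref{t_APS}, so it joins the two classes of Proposition~\ref{p_dipole}(2).

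\emph{Case 3: neither of the above holds, and there are at least two open faces.} If one face has type $(2, 2)$, let $F$ be the other open face. Then the lines of the remainder have lengths $3$ and $1$. Otherwise the cilia lie in three faces. If these are the only faces and their perimeters are $n$, $n$ and $4$, let $F$ have perimeter $n$. If not, let $F$ have perimeter $2$ modulo $4$ if possible, and be any open face otherwise. The remainder is not composite, and it has a face with perimeter divisible by $4$. If it has such a cycle, then adding the edge in~(2$'$) gives a graph with no Arf invariant. If not, we use~\eqref{e_arf}. In both cases~(2$'$) follows from~(1).

\emph{Case 4: the remaining case.} The faces with cilia have types $(1, q)$, $(1, 1)$, $(1, 1)$, or $(2, 2)$, $(1, 1)$. No remainder is composite, so there are at most two classes, according to the Arf invariant in~(2$'$). It suffices to join them by one example. Let $B$ be the line $e f f e$, or the line $f f e$ together with the trivial line $e$, respectively. Here $f$ is the edge of a free leaf and $e$ is the edge of a leaf. Sliding the free leaf gives $f f C x C \mapsto C f f x C$, so $B [2, 2] \sim B [2, 4]$. By Lemma~\ref{l_pair},
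\[
B [2, 2, 2, \ldots, 2] \sim B [2, 4, 2, \ldots, 2],
\]
and on both sides the pairs can be shifted away from $e$. Then the leaf is restored, and the remainders have different $\varepsilon$. We cut off the required cycles by windows avoiding $e$, and apply Lemma~\ref{l_core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_A}]
Necessity and the flat case were proved in Corollary~\ref{c_nec} and Section~\ref{s_flat}. Let $X_1$ and $X_2$ satisfy~(1)--(3) and not be flat. If they are exceptional, we use Lemmas~\ref{l_split} and~\ref{l_leaf} or, in the symmetric case, Proposition~\ref{p_base}. Otherwise we prove by induction on the number of edges that $X_1 \sim X_2$, for any labelling of the faces which respects their types.

By Proposition~\ref{p_base} and Lemma~\ref{l_leaf} we may assume that the graphs are neither closed nor small, and have no bigons and no faces of type $(p, 1)$ with $p \geq 2$. Choose an open face $F$ with as many corners as possible. By Proposition~\ref{p_leaf}, $X_i \sim Y_i^F$. The remainders satisfy~(1), and it suffices to arrange that $Y_1 \sim Y_2$.

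If $g \leq 1$, this follows from Proposition~\ref{p_base}, Lemma~\ref{l_one} or induction. Let $g \geq 2$. If the remainders are dipoles with a non-trivial line, then $X_1 \sim X_2$ by Lemma~\ref{l_three}. Otherwise, by Lemmas~\ref{l_simple} and~\ref{l_comp}, we may assume that each $Y_i$ is negligible or not exceptional. Then $Y_1 \sim Y_2$ by Proposition~\ref{p_base} or by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_B}]
Only (3)$\implies$(2) needs a proof. A triangle has order $1$, so in both cases $f$ determines the derived equivalence class, by Theorem~\ref{t_APS}. A graph of genus $0$ is neither flat nor exceptional, and dipoles of genus $0$ are covered by Proposition~\ref{p_base}. A graph with a triangle is neither flat nor a dipole. It can be exceptional only in genus $1$, where Lemma~\ref{l_one} applies. In all other cases we use Theorem~\ref{main_A}.
\end{proof}

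\begin{proof}[Proof of Corollary~\ref{main_C}]
Consider the necklaces with three odd families and $n \geq 7$ edges. Their faces have types $(0, n)$ and $(3, n - 3)$, their genus is $(n - 3) / 2$, and they are not bipartite. So they are derived equivalent. By Theorem~\ref{main_A} they are tilting-cotilting equivalent only if they are isomorphic, and the number of their isomorphism classes grows with $n$.
\end{proof}

\end{document}
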